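\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}

\title{\bf Minimal Kinematics on $X(k,n)$ is Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Setting Mandelstam invariants to zero degenerates the scattering equations on the configuration space $X(k,n)$. For each $k\geq 3$, we show that the likelihood equations of every very affine variety over $\QQ$ arise in this way. Every Horn uniformization over $\QQ$ comes from minimal kinematics on some $X(3,n)$, and no analogue of 2-trees exists unless ${\rm NP}={\rm coNP}$. For $k=2$ we determine the maximum likelihood degree of every on-shell diagram. It is a derivative of the chromatic polynomial.
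\end{abstract}

\section{Introduction}

The configuration space $X(k,n)={\rm Gr}(k,n)^o/(\CC^*)^n$ parametrizes $n$ labeled points in linearly general position in $\PP^{k-1}$. It carries the CEGM model of particle scattering \cite{CEGM}, and for $k=2$ it is the moduli space $\mathcal{M}_{0,n}$. Any collection $T$ of $k$-subsets of $[n]$ determines a kinematic subspace and a {\em scattering potential} in the Pl\"ucker coordinates $p_I$:
\begin{equation}
\label{eq:L}
\K_T=\Bigl\{\,s\in\CC^T:\ \sum_{I\ni i}s_I=0\ \hbox{ for all } i\in[n]\,\Bigr\},
\qquad L_s=\sum_{I\in T}s_I\log(p_I).
\end{equation}
The equations of $\K_T$ express momentum conservation. We say that $T$ has {\em degree} $d$ if $L_s$ has exactly $d$ critical points on $X(k,n)$ for generic $s\in\K_T$. The set $T$ exhibits {\em minimal kinematics} if it is inclusion-maximal among the sets of degree one.

The first families with a unique solution for all $k$ are due to Cachazo and Early \cite{CE}. Early, Pfister and Sturmfels \cite{EPS} classified minimal kinematics for $k=2$, in a gauge where the graph $T$ has a vertex adjacent to all others. Their answer is the class of 2-trees. They asked what replaces 2-trees for general $k$ \cite[Question 5.9]{EPS}, and they asked for the degree of an arbitrary on-shell diagram for $k=2$ \cite[Question 5.5]{EPS}. We answer these two questions. Our answer to the first one grows out of a small computation.

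\begin{example}[Three lines]
\label{ex:three}
Let $k=3$, and suppose that a point $z$ occurs in only three triples of $T$. The other members of these triples span three lines. In suitable affine coordinates $(\alpha,\beta)$ for $z$, the terms of $L_s$ that involve $z$ are
\begin{equation}
\label{eq:three}
\sigma\log(\alpha)+\tau\log(\beta)+\rho\log(\beta-\alpha+f),\qquad \sigma+\tau+\rho=0.
\end{equation}
Here $f$ depends on the other points, and it vanishes when the lines are concurrent. Assume $\sigma\tau\rho\neq0$, and set $\mu=\rho/(\beta-\alpha+f)$. The scattering equations for $z$ say that $\alpha=\sigma/\mu$ and $\beta=-\tau/\mu$. They imply $\mu f=\sigma+\tau+\rho=0$. Hence they have a solution only if $f=0$, and then $\mu\in\CC^*$ is arbitrary. The derivative of (\ref{eq:three}) with respect to $f$ equals $\mu$. Thus the point $z$ acts as a Lagrange multiplier for the constraint $f=0$.
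\end{example}

A {\em model} is a closed subvariety $Y\subseteq(\CC^*)^m$ that is defined and irreducible over $\QQ$. After deleting redundant coordinates, we assume that $1,x_1,\ldots,x_m$ are distinct functions on $Y$. The {\em ML degree} of $Y$ counts the critical points of the log-likelihood function $\ell_u=\sum u_i\log(x_i)$ on the smooth locus $Y_{\rm reg}$, for generic data $u\in\CC^m$. Sturmfels and Telen \cite{ST} interpreted scattering equations as likelihood equations. Our main result is a converse.

\begin{theorem}
\label{thm:univ}
Fix $k\geq3$ and a model $Y\subseteq(\CC^*)^m$. There exist an integer $n$, a collection $T$ of $k$-subsets of $[n]$, a surjective linear map $\varphi:\K_T\to\CC^m$, and cross-ratios $\pi=(\pi_1,\ldots,\pi_m)$ on $X(k,n)$ with the following property. For generic $s\in\K_T$, the map $\pi$ is a bijection from the critical points of $L_s$ on $X(k,n)$ to the critical points of $\ell_{\varphi(s)}$ on $Y_{\rm reg}$.
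\end{theorem}

The precedent for such a statement is Mn\"ev's universality theorem \cite{Mnev}, and we too break equations into additions and multiplications. Two further difficulties arise here. No $k$ of our points may lie on a hyperplane. Moreover, each auxiliary point brings new logarithms into the potential, and these must not create any new critical points. Concurrent lines are known to support singular solutions in soft limits \cite{ABF,CUZ}. We use them as constraints.

By a theorem of Huh \cite{Huh1}, which extends work of Kapranov \cite{Kap}, the models of ML degree one are the images of {\em Horn uniformizations} $u\mapsto\lambda\star(Hu)^H$. Here $H$ is an integer matrix with zero column sums, and the $j$th coordinate of the map is $\lambda_j\prod_i(Hu)_i^{h_{ij}}$. All of these occur in minimal kinematics, with the maximality requirement included.

\begin{theorem}
\label{thm:horn}
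Let $Y$ be a model of ML degree one. There is a set $T'$ that exhibits minimal kinematics on some $X(3,n)$ such that $m$ cross-ratios of its critical point parametrize $Y$. On a coordinate subspace $\K_T\subseteq\K_{T'}$, this parametrization specializes to $s\mapsto\lambda\star(H\varphi(s))^H$.
\end{theorem}

For instance, a cross-ratio of the critical point can be identically equal to any prescribed rational number other than $0,1$. Next, recall that a 2-tree is certified by the short sequence of steps which builds it. No such certificates should be expected for $k\geq3$.

\begin{theorem}
\label{thm:hard}
Fix $k\geq3$. Computing the degree of $T$ is $\#{\rm P}$-hard. If the sets $T$ that exhibit minimal kinematics form a language in ${\rm NP}$, then ${\rm NP}={\rm coNP}$.
\end{theorem}

We now turn to $k=2$, where $T$ is a graph $G$. We call $G$ {\em triangle-covered} if it is connected and each vertex lies in a triangle. The graphs of all on-shell diagrams, and hence of all hypertrees, have this property. Let $P_G$ denote the chromatic polynomial.

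\begin{theorem}
\label{thm:chrom}
A triangle-covered graph $G$ on $[n]$ has degree
\begin{equation}
\label{eq:nu}
\nu(G)\,=\,(-1)^{n-3}\,P_G'(2)/2,
\end{equation}
and its critical points are nondegenerate for generic $s$. For $n\geq4$, we have $\nu(G)>0$ if and only if $G$ is 3-connected, and $\nu(G)=1$ if and only if $G$ is a 3-connected subgraph of a 3-tree.
\end{theorem}

Chromatic counts for these equations go back to Kenyon and Lam \cite{KL}. Betti, Borovik, Finkel, Sturmfels and Zacovic conjectured a formula for the degree under a smoothness hypothesis \cite[Conjecture 7.1]{BBFSZ}, and Yang \cite{Yang} identified their expression with (\ref{eq:nu}). These articles prove the formula when some vertex is adjacent to all others. Theorem \ref{thm:chrom} needs neither such a vertex nor smoothness.

Section \ref{sec2} encodes a model by incidences in the plane. In Section \ref{sec3} we impose these incidences by multipliers, and we prove Theorem \ref{thm:univ}. Theorems \ref{thm:horn} and \ref{thm:hard} are derived in Section \ref{sec4}. Section \ref{sec5} proves Theorem \ref{thm:chrom} and ends with the questions that remain open.

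\section{Circuits and grids}
\label{sec2}

A {\em circuit} is a finite set $\mathcal{R}$ of {\em registers}, including distinct elements $0,1,x_1,\ldots,x_m$, together with a list of relations among registers. Each relation has one of the two forms
$$ t+t'=c\quad(\hbox{where } c\neq0),\qquad\qquad x_i\cdot t=t'. $$
A {\em realization} is an injective map $\mathcal{R}\to\CC$ that fixes $0$ and $1$ and satisfies the relations. Let $Y\subseteq(\CC^*)^m$ be a reduced closed subscheme of pure dimension. The circuit {\em presents} $Y$ if $(x_1,\ldots,x_m)$ maps the scheme of realizations isomorphically onto a dense open subset of $Y$, and the number of relations is $|\mathcal{R}|-2-\dim Y$.

\begin{example}
The parabola $x_2=x_1^2+x_1+1$ is presented by the relations $x_1+1=t$, $\,x_1\cdot t=t'$ and $t'+1=x_2$. Its ML degree is two. A term $\log(t)$ in the potential would raise this to three. We must therefore keep intermediate results out of the potential.
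\end{example}

\begin{lemma}
\label{lem:circuit}
Every model is presented by a circuit.
\end{lemma}

\begin{proof}
Let $R_j$ be the $\QQ$-subalgebra of $\QQ(Y)$ generated by $x_1,\ldots,x_j$. By induction on $j$, we construct a circuit whose registers are elements of $R_j$, among them $0,1,x_1,\ldots,x_j$. Its scheme of realizations will be ${\rm Spec}\,R_j$ with all differences of registers inverted, and it will have $|\mathcal{R}|-2-\dim R_j$ relations. We start from $\mathcal{R}=\{0,1\}$.

These properties are preserved by the following step. From existing registers form $t+t'$, or $x_it$, or $c-t$ with $c\neq0$. If the result is not yet a register, adjoin it together with its defining relation. By repeating this step, we can make any integer polynomial in $x_1,\ldots,x_j$ a register.

We pass from $j-1$ to $j$. If $x_j$ is transcendental over $R_{j-1}$, adjoin it with no relation. Otherwise, write its minimal polynomial as $F=c_dx^d+\cdots+c_0$, where the $c_i$ are integer polynomials in $x_1,\ldots,x_{j-1}$. Make $c_1,\ldots,c_d$ and $-c_0$ registers. If $x_j$ is now a register, we are done. If not, adjoin a free register $x$. Working in $R_{j-1}[x]$, compute $t=c_dx^{d-1}+\cdots+c_1$ by Horner's rule, and impose the relation $x\cdot t=-c_0$.

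The registers stay distinct under $x\mapsto x_j$. Indeed, for $d\geq2$ they all have degree less than $d$ in $x$, and for $d=1$ the only new register is $x$. The nonzero register $c_d$ is inverted. The ring $R_{j-1}[c_d^{-1}][x]/(F)$ is free over $R_{j-1}[c_d^{-1}]$, so it embeds into the field ${\rm Frac}(R_{j-1})[x]/(F)$. Hence it equals $R_j[c_d^{-1}]$. This completes the induction.
\end{proof}

A {\em grid} has unknown abscissae $\xi_i$, ordinates $\eta_j$, and lines $\ell=\{\eta=A_\ell\xi+B_\ell\}$. We normalize $\xi_0=\eta_0=0$ and $\xi_1=\eta_1=1$. We always require distinct abscissae, distinct ordinates, distinct lines, and nonzero slopes $A_\ell$. The grid comes with a list of {\em incidences} $e=(i,j,\ell)$. Each of them stands for the equation
$$ f_e\,:=\,\eta_j-A_\ell\,\xi_i-B_\ell\,=\,0. $$

A circuit gives a grid with one abscissa $\xi_t$ and one ordinate $\eta_t$ for each register $t$. Its lines and its {\em basic} incidences are as follows:
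\begin{itemize}
\item One line passes through $(\xi_0,\eta_0)$, $(\xi_1,\eta_1)$, and all other points $(\xi_t,\eta_t)$.
\item For each $i\in[m]$, a line passes through $(\xi_0,\eta_0)$ and $(\xi_1,\eta_{x_i})$, and through $(\xi_t,\eta_{t'})$ for every relation $x_i\cdot t=t'$.
\item For each right hand side $c$ of an additive relation, a line passes through $(\xi_0,\eta_c)$ and $(\xi_c,\eta_0)$, and through $(\xi_t,\eta_{t'})$ for every relation $t+t'=c$.
\end{itemize}
In each case, the first two incidences determine the line. The remaining ones say that $\eta_t=\xi_t$ and that the relations hold. The lines are $\eta=\xi$, $\,\eta=x_i\xi$ and $\eta=c-\xi$, so they are distinct. Thus the basic incidences define the scheme of realizations. Note that no intermediate result occurs as a slope.

We next attach a {\em rectangle} to a basic incidence $e=(i,j,\ell)$. It consists of a new abscissa $y$, a new ordinate $\eta'$, a new line $\ell'$, and three incidences $e_1,e_2,e_3$. These say that $(y,\eta')\in\ell$, $(\xi_i,\eta')\in\ell'$ and $(y,\eta_j)\in\ell'$. Hence $\ell$ and $\ell'$ are the two diagonals. The three equations determine $\eta'$ and $\ell'$, while $y$ remains free. We record the identity
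\begin{equation}
\label{eq:rect}
f_e-f_{e_1}+f_{e_2}-f_{e_3}\,=\,(A_\ell+A_{\ell'})(y-\xi_i).
\end{equation}
We attach three rectangles to each basic incidence. One would suffice in Section \ref{sec3}, and the others are needed in Section \ref{sec4}. Let $N$ be the number of rectangles, and let $Z$ be the scheme defined by all incidences. The construction shows the following.

\begin{lemma}
\label{lem:grid}
If the circuit presents $Y$, then $Z$ is isomorphic to a dense open subset of $Y\times\CC^N$. The differentials $df_e$ are linearly independent at smooth points of $Z$. On $Z$, each slope equals $\pm1$ or $\pm x_i$, and each $x_i$ occurs as a slope.
\end{lemma}

\section{Multipliers}
\label{sec3}

In view of Lemma \ref{lem:circuit}, the next result implies Theorem \ref{thm:univ}.

\begin{proposition}
\label{prop:main}
Fix $k\geq3$. If a circuit presents $Y$, then the conclusion of Theorem \ref{thm:univ} holds for $Y$. The set $T$ can be computed from the circuit in polynomial time.
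\end{proposition}

We first construct $T$. Write $\xi,\eta,\zeta_1,\ldots,\zeta_{k-3}$ for the coordinates on $\CC^{k-1}\subset\PP^{k-1}$. Our configuration contains the points at infinity $O_1,\ldots,O_{k-1}$ of the coordinate axes. Its affine points are indexed by the grid. There is a point $V_i$ for each abscissa, a point $W_j$ for each ordinate, two points $a_\ell,b_\ell$ for each line, and a {\em multiplier} $z_e$ for each incidence. The stabilizer of $O_1,\ldots,O_{k-1}$ acts on each coordinate by an affine map. We fix this gauge by setting
\begin{equation}
\label{eq:gauge}
\xi(V_0)=\eta(W_0)=\zeta_r(V_0)=0,\qquad \xi(V_1)=\eta(W_1)=\zeta_r(V_1)=1.
\end{equation}
Then $X(k,n)$ is an open subset of the affine space of the remaining coordinates. We set $\xi_i=\xi(V_i)$ and $\eta_j=\eta(W_j)$, and we let $\ell$ be the line through the projections of $a_\ell$ and $b_\ell$ to the $\xi\eta$-plane. General position implies the open conditions required of a grid. The cross-ratio $\pi_i$ is the abscissa of the register $x_i$.

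Up to sign, a Pl\"ucker coordinate with one affine point is $1$. With two affine points it is a difference of coordinates. With three it is the area, normalized as a determinant, of a triangle projected to a coordinate plane. We define $T$ by listing its Pl\"ucker coordinates:
\begin{enumerate}[(i)]
\item The minor of $O_1,\ldots,O_{k-1},P$ for each affine point $P$ that is not a multiplier, and the $k-1$ differences that equal $1$ by (\ref{eq:gauge}).
\item Both $w$ and $w-1$, where $w$ runs over $\eta(V_i)$, $\xi(W_j)$, $\xi(a_\ell)$, the $\zeta$-coordinates of $V_i,W_j,a_\ell$ that are not fixed by (\ref{eq:gauge}), and the abscissae $y$ of the rectangles.
\item For each line $\ell$, all coordinates of $b_\ell-a_\ell$, and all coordinates of $b_\ell$ except $\eta$.
\item For each incidence $e=(i,j,\ell)$, the differences $\xi(z_e)-\xi_i$ and $\eta(z_e)-\eta_j$, and the areas $D_{\xi\eta}$, $D_{\xi\zeta_r}$, $D_{\eta\zeta_r}$ of the triangle $a_\ell b_\ell z_e$ in the indicated planes.
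\end{enumerate}

\begin{lemma}
\label{lem:normal}
There are coordinates on $X(k,n)$, consisting of the grid unknowns, a pair $\alpha_e,\beta_e$ for each incidence, and auxiliary coordinates $w$, in which $L_s$ equals, up to a constant,
\begin{equation}
\label{eq:normal}
\begin{aligned}
\Phi\,&+\,\sum_w\bigl(s_w\log w+s'_w\log(w-1)\bigr)\\
&+\,\sum_e\bigl(\sigma_e\log\alpha_e+\tau_e\log\beta_e-(\sigma_e+\tau_e)\log(\beta_e-\alpha_e+f_e)\bigr),
\end{aligned}
\end{equation}
where $\,\Phi=\sum_\ell\kappa_\ell\log A_\ell+\sum_y\bigl(s_y\log y+s'_y\log(y-1)\bigr)$.
The coefficients $\kappa_\ell,s_y,s'_y,s_w,s'_w,\sigma_e,\tau_e$ form a system of linear coordinates on $\K_T$.
\end{lemma}

\begin{proof}
Replace $\eta(a_\ell),\eta(b_\ell)$ by $A_\ell,B_\ell$. Replace each other coordinate $c(b_\ell)$ by the auxiliary coordinate $\gamma=c(b_\ell)/c(a_\ell)$. With $\delta=b_\ell-a_\ell$, the minors in (iii) become
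$$ c(b_\ell)=c(a_\ell)\,\gamma,\qquad \delta_c=c(a_\ell)(\gamma-1),\qquad\delta_\eta=A_\ell\,\delta_\xi. $$
For $e=(i,j,\ell)$ set $\alpha_e=A_\ell(\xi(z_e)-\xi_i)$, $\,\beta_e=\eta(z_e)-\eta_j$ and $E=\beta_e-\alpha_e+f_e$. Replace $\zeta_r(z_e)$ by the auxiliary coordinate $\theta=\delta_\eta D_{\xi\zeta_r}/(\delta_{\zeta_r}D_{\xi\eta})$, which is an affine function of it. The identity $\delta_\eta D_{\xi\zeta_r}-\delta_\xi D_{\eta\zeta_r}=\delta_{\zeta_r}D_{\xi\eta}$ gives
$$ D_{\xi\eta}=\delta_\xi E,\qquad D_{\xi\zeta_r}=\theta\,\delta_{\zeta_r}E/A_\ell,\qquad D_{\eta\zeta_r}=(\theta-1)\,\delta_{\zeta_r}E. $$
The other auxiliary coordinates are those in (ii), apart from the $y$'s. Now the minors in (ii)--(iv) and the arguments of the logarithms in (\ref{eq:normal}) differ by a unitriangular monomial substitution. Each area contains the factor $E$ once. Hence momentum conservation at $z_e$ says that the coefficients of $\log\alpha_e$, $\log\beta_e$ and $\log E$ sum to zero.

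We claim that momentum conservation at the other points merely determines the coefficients of the constant minors (i). This is a square linear system. Consider a solution of the homogeneous system. Let $c_1,\ldots,c_{k-1}$ be the coefficients of the differences, $C$ their sum, and $S$ the sum of the other coefficients. Summing over the affine points gives $S+2C=0$. The equation at $O_r$ reads $S+C-c_r=0$. Hence $c_r=-C$ for all $r$, so all $c_r$ vanish. The equations at the affine points now show that the solution is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Example \ref{ex:three}, the scattering equations for generic $s$ consist of the formulas
\begin{equation}
\label{eq:pos}
w=\frac{s_w}{s_w+s'_w},\qquad \alpha_e=\frac{\sigma_e}{\mu_e},\qquad\beta_e=-\frac{\tau_e}{\mu_e},
\end{equation}
together with a Lagrange system in the grid unknowns $g$ and in scalars $\mu_e\neq0$:
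\begin{equation}
\label{eq:lag}
g\in Z\qquad{\rm and}\qquad d\Phi+\sum_e\mu_e\,df_e=0.
\end{equation}
This system involves only the coefficient vector $c=(\kappa_\ell,s_y,s'_y)$ of $\Phi$. We first solve it, allowing $\mu_e=0$. We then show that each solution gives a point of $X(k,n)$.

By Lemma \ref{lem:grid}, the restriction of $\Phi$ to $Z$ is, up to a constant,
\begin{equation}
\label{eq:restr}
\ell_{\varphi(s)}(x)\,+\,\sum_y\bigl(s_y\log y+s'_y\log(y-1)\bigr).
\end{equation}
Here $\varphi(s)_i$ is the sum of the $\kappa_\ell$ over the line $\eta=x_i\xi$ and the second diagonals of its rectangles. The map $\varphi$ is surjective. At any point, the differential of (\ref{eq:restr}) ranges over all covectors on $(\CC^*)^m\times\CC^N$ as $c$ varies. Its vanishing on the Zariski tangent space to $Y\times\CC^N$ thus imposes at least $\dim Z$ linear conditions on $c$. A dimension count shows that, for generic $c$, this happens at finitely many points, and that these avoid any fixed nowhere dense closed subset. In particular, they lie in $Z_{\rm reg}$. There the $df_e$ are independent, so $\mu$ exists and is unique. Since $y=s_y/(s_y+s'_y)$ is forced, $\pi$ is a bijection from the solutions of (\ref{eq:lag}) to the critical points of $\ell_{\varphi(s)}$ on $Y_{\rm reg}$.

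The triples $(g,\mu,c)$ that satisfy (\ref{eq:lag}) form a vector bundle over $Z_{\rm reg}$. Its total space has the same dimension as the space of vectors $c$. Differentiating (\ref{eq:rect}) at a point of $Z$ gives
$$ df_e-df_{e_1}+df_{e_2}-df_{e_3}\,=\,A_\ell\,(y-\xi_i)\,(d\log A_\ell-d\log A_{\ell'}). $$
This is a vector in the fiber with $\mu=\pm1$ on the four corners of the rectangle. Every incidence is such a corner. Hence each equation $\mu_e=0$ defines a proper subbundle, whose dimension is too small to dominate. We conclude that all $\mu_e$ are nonzero for generic $c$.

It remains to verify general position. Fix one of the finitely many solutions $(g,\mu)$. We assign a hyperplane, called its {\em carrier}, to each affine point that is not a multiplier. The carrier of $V_i$ is $\{\xi=\xi_i\}$, that of $W_j$ is $\{\eta=\eta_j\}$, and that of $a_\ell$ and $b_\ell$ is $\{\eta=A_\ell\xi+B_\ell\}$. These hyperplanes are distinct. The coefficients in (\ref{eq:pos}) are independent of $c$. They place the multipliers at general points of $\CC^{k-1}$, and the other points at general points of their carriers, up to the normalization of the $\zeta_r$ in (\ref{eq:gauge}).

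Now add these points to $O_1,\ldots,O_{k-1}$ one at a time. When a point is added, its carrier contains at most $k-2$ earlier points: these are $k-2$ of the $O_r$, or $k-3$ of the $O_r$ and possibly $a_\ell$. So the carrier is not among the hyperplanes spanned by earlier points, and a general point on it avoids all of them. Therefore the configuration lies in $X(k,n)$.
\end{proof}

\section{Horn uniformization and hardness}
\label{sec4}

Minimal kinematics is defined by a maximality condition. To handle it, we use the following observation. An isolated solution of a square system of holomorphic equations persists under small perturbations, and $T\subseteq T'$ implies $\K_T\subseteq\K_{T'}$. This gives:

\begin{lemma}
\label{lem:mono}
If $L_s$ has two isolated critical points on $X(k,n)$ for some $s\in\K_T$, then no set containing $T$ has degree one.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
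Let $T$ be the set from Section \ref{sec3} for $k=3$. It has degree one, so it lies in a set $T'$ that exhibits minimal kinematics. We claim that no triple in $T'\setminus T$ contains the multiplier of a basic incidence. If so, then Example \ref{ex:three} shows that all basic incidences hold at the critical point of $T'$. Hence $\pi$ maps that point into $Y$. On $\K_T$ we obtain the critical point of $\ell_{\varphi(s)}$, which is given by the Horn uniformization \cite{Huh1}. This proves the theorem.

For the claim, let $e=(i,j,\ell)$ be basic and $I=\{z_e,P,P'\}\notin T$. By Lemma \ref{lem:mono}, it suffices to find $s\in\K_{T\cup\{I\}}$ with two isolated critical points. The coefficient $s_I$ is free, since momentum conservation can be restored using the minors (iv) and (i). Set $q=(\xi_i,\eta_j)$ and $A=A_\ell$. Conjugate components have equal ML degrees, so $Y$ and $Z$ are irreducible over $\CC$. The critical point of $T$ for generic $s$ lies over a general point of $Z$, and its points are general on their carriers. Hence there are two cases. Either the line $PP'$ misses $q$, or it is a line $\ell''\neq\ell$ of the grid that passes through $q$ at every point of $Z$.

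\smallskip
{\em Case 1: the line $PP'$ misses $q$.} One of the three rectangles at $e$ has none of its seven points in $I$. Delete these points, and call the resulting set $T^-$. The proof of Proposition \ref{prop:main} applies to $T^-$. We perturb its critical point by turning on a small $s_I\neq0$. This gives a potential $L^-$ with an isolated critical point $p^-$. The scattering equation at $z_e$ is a linear relation with nonzero coefficients among four lines. Two of them contain $q$, and $PP'$ does not. Hence $\ell$ misses $q$. So $f_e$ is small but nonzero at $p^-$, and $\xi^*=\xi_i+f_e/A$ differs from $0,1$ and $\xi_i$.

We now restore the rectangle. Its multipliers enforce $e_1,e_2,e_3$, and then (\ref{eq:rect}) gives $A_{\ell'}=-A(y-\xi^*)/(y-\xi_i)$. After this elimination, the potential has the form
$$ L^-+\varepsilon\,\psi,\qquad{\rm where}\quad\psi=s_y\log y+s'_y\log(y-1)+\kappa\log A_{\ell'}. $$
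Take $s_y,s'_y,\kappa$ generic. At $p^-$, the form $d\psi$ on the $y$-line has at least four poles, so it has at least two zeros. The pairs of a coefficient vector and a zero form a vector bundle over an open subset of that line. Hence the zeros are simple and general. For small $\varepsilon\neq0$, they deform to isolated critical points of $L^-+\varepsilon\psi$.

By (\ref{eq:rect}), the three Lagrange multipliers are $\pm\varepsilon\kappa/(A_{\ell'}(y-\xi_i))\neq0$. As $y$ varies, the lines $\ell'$ have no common point: they specialize to the horizontal and the vertical line through $q$, but in general they miss $q$. So the three new carriers contain no point of $p^-$, except for $O_1$ on the horizontal one and $O_2$ on the vertical one. The seven new points can thus be put in general position as in Section \ref{sec3}.

\smallskip
{\em Case 2: the line $PP'$ is $\ell''$.} Let $C\neq A$ be its slope, and set $f=\eta_j-C\xi_i-B_{\ell''}$. This function vanishes on $Z$. Write $z_e=q+r^{-1}(1,t)$. By momentum conservation, the terms that involve $z_e$ can be written as $\varepsilon\psi$, where
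$$ \psi\,=\,\tau\log t+\rho\log(t-A+rf_e)+\rho'\log(t-C+rf). $$
All other terms are as in (\ref{eq:normal}). Take all coefficients generic, and let $(g^0,\mu^0)$ solve (\ref{eq:lag}). At $g^0$, the function $\psi$ depends only on $t$, and it has two simple critical points. Solving $\partial\psi/\partial t=0$ for $\tau$, we see that both $t$ and $h=\rho'(t-A)/(\rho(t-C))$ take general values at each of them. For small $\varepsilon\neq0$, they deform to two isolated critical points of $\Phi+\varepsilon\psi$ on $Z\times\CC$.

At such a point, the remaining scattering equations are linear in $r$ and the $\mu_{e'}$:
$$ \frac{\varepsilon\rho\,r}{t-A}\,(df_e+h\,df)+\sum_{e'\neq e}\mu_{e'}\,df_{e'}\,=\,\sum_{e'}\tilde\mu_{e'}\,df_{e'}, $$
where $\tilde\mu\to\mu^0$ as $\varepsilon\to0$. Note that $df$ is a linear combination of the $df_{e'}$. For $h=0$ this system has a unique solution, with all unknowns nonzero. The same then holds for general $h$. The two resulting critical points are isolated. Indeed, near them, the equations $f_{e'}=0$ for $e'\neq e$ turn $\partial\psi/\partial r$ into a unit times $f_e$, so all nearby critical points lie over $Z$. Finally, $z_e$ is close to $q$ in a general direction, so it lies on no carrier. General position follows as in Section \ref{sec3}.
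\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Let $F$ be a 3-CNF formula in $b_1,\ldots,b_{m-1}$. Replace each clause $C$ by $C\vee\neg b_m$, and add the clauses $b_m\vee\neg b_i$ for $i<m$. The new formula $F'$ has exactly one more satisfying assignment than $F$. We encode $F'$ by a circuit.

Using additions, we create the constants $0,1,\ldots,10$ and all multiples of $10$ up to a polynomial bound. Any other positive integer in that range then costs one register and one relation. For $i\in[m]$ set $a_i=m+i$, and introduce registers $x_i,\bar x_i$ with
$$ x_i+\bar x_i=20a_i+3,\qquad x_i\cdot\bar x_i=(10a_i+1)(10a_i+2). $$
These registers represent the literals $b_i$ and $\neg b_i$. The last digit $1$ means false, and $2$ means true. For the $j$th clause, start from the constant $1000m^2j$ and add the registers of its literals one at a time. Also create the constant that this sum equals when all these literals are false.

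Apart from the initial constants, each register has a value $10a+r$ with $a\geq2$ and $1\leq r\leq8$, where $a$ does not depend on the assignment. The same $a$ occurs twice only for a pair $x_i,\bar x_i$, whose values always differ, and for the sum of a clause and its constant. Realizations are injective, so they correspond to the satisfying assignments of $F'$. They are reduced points, and there are $|\mathcal{R}|-2$ relations. Hence the circuit presents a finite set $Y$.

Proposition \ref{prop:main} yields, in polynomial time, a set $T$ whose degree is one plus the number of satisfying assignments of $F$. This proves the first assertion. By Lemma \ref{lem:mono}, the formula $F$ is unsatisfiable if and only if $T$ lies in a set $T'$ that exhibits minimal kinematics. If that property is in NP, then $T'$ and its certificate form a short proof of unsatisfiability.
\end{proof}

\section{On-Shell Diagrams and 3-trees}
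\label{sec5}

From now on $k=2$. An {\em on-shell diagram} is a collection of $n-2$ triples in $[n]$, any $r\geq1$ of which cover at least $r+2$ elements. Its graph is the union of the corresponding triangles. This graph is triangle-covered, and its degree is the ML degree in \cite[Question 5.5]{EPS}.

\begin{example}[$n=6$]
The graph of the hypertree $\{123,345,156,246\}$ is the octahedron. Its chromatic polynomial is $q(q-1)(q-2)(q^3-9q^2+29q-32)$, so (\ref{eq:nu}) gives $\nu=2$. This agrees with the computation in \cite[Example 5.4]{EPS}.
\end{example}

Fix a triangle-covered graph $G$. It is connected and not bipartite, so $\dim\K_G=|G|-n$. For $I\subset[n]$, let $s_I$ be the sum of the $s_{ij}$ over all edges inside $I$. Let $\K_G^\circ$ be the set of $s\in\K_G$ such that $s_I\neq0$ whenever both $I$ and its complement $I^c$ contain an edge.

\begin{lemma}
\label{lem:poles}
The set $\K_G^\circ$ is open and dense in $\K_G$.
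\end{lemma}

\begin{proof}
Suppose that $s_I$ vanishes on $\K_G$. Then there is $a\in\CC^n$ such that $a_i+a_j$ is $1$ on the edges inside $I$ and $0$ on all other edges. Solving these equations on a triangle through $i$, we find $a_i\in\{0,\frac12\}$ for $i\in I$ and $a_i\in\{0,-\frac12\}$ for $i\notin I$. The sums along edges are integers and $G$ is connected. So either all $a_i$ are zero or none is. In the first case $I$ contains no edge. In the second case $I^c$ contains no edge.
\end{proof}

We first count critical points on a larger space, where non-adjacent points may collide:
$$ U_G\,=\,\{\,x\in(\PP^1)^n:\ x_i\neq x_j\ \hbox{ for } ij\in G\,\}\,/\,{\rm PGL}(2). $$
The method is the Chern class computation of \cite{CHKS,Huh2}. It applies although $U_G$ need not be very affine. The Euler characteristic of $U_G$ was found in \cite{Yang}.

\begin{lemma}
\label{lem:count}
For every $s\in\K_G^\circ$, the critical scheme of $L_s$ on $U_G$ is finite of length $\nu(G)$.
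\end{lemma}

\begin{proof}
The case $n=3$ is trivial. Place a triangle of $G$, say $123$, at $0,1,\infty$. Then $U_G$ is the complement of an ample divisor in $(\PP^1)^{n-3}$, so it is smooth and affine. The divisor is the union of the diagonals $\Delta_I=\{x_i=x_j\hbox{ for all }i,j\in I\}$, where $I$ induces a connected subgraph, $|I|\geq2$, and $|I\cap\{1,2,3\}|\leq1$. Each non-empty intersection of such diagonals is the transversal intersection of the minimal ones containing it, and these have disjoint index sets. Thus the $\Delta_I$ form a building set. By \cite[Theorem 1.2]{Li}, blowing them up gives a smooth projective compactification of $U_G$. Its boundary $D$ has simple normal crossings, with one component for each $I$.

The form $dL_s$ is a section of $\Omega^1(\log D)$. Its residue along the component indexed by $I$ is $s_I$. This is nonzero, since $I$ and $I^c$ both contain edges. So the section has no zero on $D$. Its zero scheme is projective and affine, hence finite. Its length is the top Chern number of $\Omega^1(\log D)$, which equals $(-1)^{n-3}\chi(U_G)$.

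Let $c_r$ count the partitions of $[n]$ into $r$ independent sets. Note that $c_1=c_2=0$. Each partition gives a stratum $\mathcal{M}_{0,r}$ of $U_G$, with Euler characteristic $(-1)^{r-3}(r-3)!$. Differentiating $P_G(q)=\sum_r c_r\,q(q-1)\cdots(q-r+1)$ at $q=2$, we get $\chi(U_G)=P'_G(2)/2$.
\end{proof}

We must now exclude multiple solutions and collisions. The usual genericity argument is not available, because the critical points need not sweep out $\mathcal{M}_{0,n}$. We use skew-symmetric matrices instead. These are the stresses of the hyperconnectivity matroid, whose role in the scattering equations is noted in \cite[Section 3]{BBFSZ}.

\begin{lemma}
\label{lem:skew}
For generic $s\in\K_G$, all critical points on $U_G$ are nondegenerate and lie in $\mathcal{M}_{0,n}$.
\end{lemma}

\begin{proof}
Represent $x\in U_G$ by vectors $v=(v_1,\ldots,v_n)$ in $\CC^2$, so that $p_{ij}=\det(v_i,v_j)$. The map $v\mapsto x$ is smooth, with fibers of dimension $n+3$. Let $M$ be the skew-symmetric $n\times n$ matrix with entries $s_{ij}/p_{ij}$ on the edges and $0$ elsewhere. Momentum conservation and the scattering equations together are equivalent to $\sum_jM_{ij}v_j=0$ for all $i$. In short, $Mv=0$.

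Let $\W$ be the scheme of all solutions $(v,M)$ with $s\in\K_G^\circ$. It is cut out by $n-3$ equations in $(v,s)$. By Lemma \ref{lem:count}, its fibers over $\K_G^\circ$ have dimension at most $n+3$. Hence $\W$ has pure dimension $|G|+3$. Fix a component $\W_0$ and a general point $(v,M)$ on it. Set $N=\ker M\subseteq\CC^n$ and $r=\dim N$. The pairs $(v',M)\in\W$ form an open subset of $N\otimes\CC^2$. This set is irreducible and contains $(v,M)$, so it lies in $\W_0$.

On this set, consider the map $\wp:v'\mapsto(p_{ij}(v'))_{ij\in G}$. All points in a fiber have the same $s$, so they lie over finitely many points of $U_G$. The equations $t_it_j=1$ for $ij\in G$ force $t=\pm(1,\ldots,1)$. Hence the fibers are finite unions of ${\rm SL}(2)$-orbits, and they have dimension three. By generic smoothness, the kernel of $d\wp$ at the general point $v$ has dimension three.

A linear relation among the differentials of the $2n$ equations $Mv=0$ is a tuple $w\in(\CC^2)^n$ such that $\sum_i\det(w_i,(\dot Mv+M\dot v)_i)=0$ for all $\dot M,\dot v$. This means that
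$$ Mw=0\qquad{\rm and}\qquad\det(w_i,v_j)+\det(v_i,w_j)=0\quad\hbox{for all } ij\in G. $$
So the space of relations is $\ker d\wp$. The tangent space of $\W$ at $(v,M)$ therefore has dimension $2n+|G|-(2n-3)=|G|+3$. Thus $\W$ is generically smooth, and its general fiber over $\K_G^\circ$ is reduced. This proves nondegeneracy.

Suppose next that $x_a=x_b$ on all of $\W_0$, for some non-edge $ab$. After rescaling $v_b$, we may take $(v,M)$ to be general on the irreducible hypersurface $\W_1=\W_0\cap\{v_a=v_b\}$. The vectors $v'_a$ and $v'_b$ are parallel for all $v'\in N\otimes\CC^2$. So the $a$th and $b$th coordinates are proportional on $N$, and they are equal because $v_a=v_b$. Hence $N$ lies in the hyperplane $E\subset\CC^n$ where these coordinates agree. It follows that $M$ varies in a family of dimension $|G|+2-2r$.

The quotient $E/N$ is a hyperplane in the symplectic space $\CC^n/N$. Therefore the restriction of the skew form $M$ to $E$ has a kernel $N'\supset N$ of dimension $r+1$. The pairs $(v',M)$ with $v'\in N'\otimes\CC^2$ form an irreducible family of dimension $|G|+4$. They satisfy
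$$ v'_a=v'_b,\qquad (Mv')_a+(Mv')_b=0,\qquad (Mv')_i=0\quad\hbox{for } i\neq a,b. $$
These are the equations for the graph $G'$ obtained by identifying $a$ and $b$, where the weights $s'_{ij}=M_{ij}p_{ij}(v')$ of parallel edges are added. The graph $G'$ is triangle-covered. The resulting weights lie in $\K_{G'}^\circ$ for $v'=v$, and hence for a general member of our family.

A general member is determined by $(v',s')$. The vector $s'\in\CC^G$ satisfies $n-1$ independent conservation laws. By Lemma \ref{lem:count} for $G'$, it leaves at most $n+2$ parameters for $v'$. So the family has dimension at most $(|G|-n+1)+(n+2)=|G|+3$. This is a contradiction. Collisions thus occur only in positive codimension in $\W$, and they are absent for generic $s$.
\end{proof}

A {\em 3-tree} is built from a triangle by repeatedly joining a new vertex to the three vertices of an existing triangle. The subgraphs of 3-trees are the graphs of treewidth at most three. The last part of Theorem \ref{thm:chrom} is an analogue of Brylawski's theorem on series-parallel graphs~\cite{Bry}.

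\begin{proof}[Proof of Theorem \ref{thm:chrom}]
The first assertion follows from Lemmas \ref{lem:poles}, \ref{lem:count} and \ref{lem:skew}. In particular, $\nu\geq0$ on triangle-covered graphs. Deletion and contraction give
\begin{equation}
\label{eq:delcon}
\nu(G)=\nu(G\setminus e)+\nu(G/e).
\end{equation}
If $G\setminus e$ is triangle-covered then so is $G/e$, and hence $\nu(G)\geq\nu(G\setminus e)$. A 3-tree has chromatic polynomial $q(q-1)(q-2)(q-3)^{n-3}$, so $\nu=1$. Therefore $\nu(G)\leq1$ whenever $G$ has treewidth at most three.

Suppose $G$ is the union of two proper induced subgraphs $G_1,G_2$ that share a vertex set $S$ with $|S|\leq3$. Sorting colorings by the partition $\omega$ they induce on $S$, we find
$$ P_G(q)\,=\,\sum_\omega\frac{P_{G_1^\omega}(q)\,P_{G_2^\omega}(q)}{q(q-1)\cdots(q-|\omega|+1)}. $$
Here $\omega$ has independent blocks, and $G_i^\omega$ arises by shrinking each block to a vertex and joining these vertices pairwise. Each $G_i^\omega$ contains a triangle. So the terms with $|\omega|\leq2$ vanish to second order at $q=2$. Hence $\nu(G)=0$ unless $G$ is 3-connected. For $|S|=3$ we get $\nu(G)=\nu(G_1^+)\nu(G_2^+)$, where $G_i^+$ is $G_i$ with a triangle on $S$.

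Let $G$ be 3-connected. We show that $\nu(G)\geq1$, with equality only in treewidth three. We use induction on the number of vertices and then edges, starting from $\nu(K_4)=1$. If $G$ has a cut $S$ of size three, then $G_1^+$ and $G_2^+$ are 3-connected and triangle-covered. The claim follows since gluing along a triangle preserves treewidth three. Otherwise $G$ is 4-connected. Choose a minimal family of triangles covering the vertices. Some vertex lies in only one of them, and it has degree at least four. So some edge $e$ lies in none of them. Then $G\setminus e$ and $G/e$ are 3-connected and triangle-covered, and (\ref{eq:delcon}) gives $\nu(G)\geq2$.
\end{proof}

\begin{corollary}
A triangle-covered graph exhibits minimal kinematics on $\mathcal{M}_{0,n}$ if and only if it is a 3-tree.
\end{corollary}

The 3-trees in which the vertex $n$ is adjacent to all others are the cones over 2-trees. This recovers \cite[Theorem 1.4]{EPS}. We close with two directions that our results leave open. The critical points in Theorem \ref{thm:horn} stay on a proper subvariety of $X(3,n)$.

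\begin{question}
Can one classify the minimal kinematics whose critical point sweeps out a dense subset of $X(k,n)$?
\end{question}

Theorem \ref{thm:chrom} says nothing about graphs that have a vertex in no triangle. Also, the sets $T$ in Section \ref{sec3} are not on-shell diagrams in the sense of \cite[Section 5]{EPS}.

\begin{question}
What is the degree of an arbitrary graph? Do on-shell diagrams for $k\geq3$ admit a formula like (\ref{eq:nu}), or are they universal as well?
\end{question}

\end{document}
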